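\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\vSigma}{\boldsymbol{\Sigma}}
\newcommand{\veps}{\boldsymbol{\varepsilon}}
\newcommand{\np}{\mathrm{np}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\DA}{D_{\mathbf{A}}}
\newcommand{\pA}{\mathbf{p}_{\mathbf{A}}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\VC}{V_{\mathrm{C}}}
\newcommand{\Fock}{\mathscr{F}_{\mathrm{b}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\vt}{\vartheta}
\newcommand{\vs}{\varsigma}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\SP}[2]{\langle\,#1\,|\,#2\,\rangle}
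\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\title[Stability of matter up to the critical charge]
{On the stability of matter in quantum electrodynamics
up to the critical nuclear charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact range of nuclear charges for which relativistic
matter coupled to the quantized radiation field is stable. For
fine-structure constants $e^2\le1/137$ and every ultraviolet cut-off,
the molecular no-pair operator is stable of the second kind if and only
if $e^2Z\le2/(2/\pi+\pi/2)$. In nature this means $Z\le124$. For the
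semi-relativistic Pauli-Fierz operator with spin the condition is
$e^2Z\le2/\pi$. The main tool is a gauge covariant local identity for
solutions of the Euclidean Dirac equation on a half-space, which yields
the critical constant in the presence of a magnetic field.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The purpose of this article is to decide for which nuclear charges the
relativistic models of quantum electrodynamics (QED) obey a bound
\begin{equation}\label{som}
H\,\ge\,-\mathrm{const}\,(N+K)\,,
\end{equation}
uniformly in the positions of the nuclei. Here $H$ describes $N$
electrons, $K$ static nuclei with atomic numbers at most $Z$, and the
quantized radiation field with an ultraviolet cut-off $\Lambda$. The
bound \eqref{som} is called stability of the second kind. We consider
the no-pair operator, $H_\np$, where the electrons are confined to the
positive spectral subspace of the Dirac operator with quantized vector
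potential, and the semi-relativistic Pauli-Fierz operator, $H_\sr$.
Already for $N=K=1$ these operators are unbounded below when $e^2Z$
exceeds
\begin{equation}\label{crit}
\gamma_\np\,:=\,\frac{2}{2/\pi+\pi/2}\,=\,0.9060\ldots
\qquad\text{and}\qquad\gamma_\sr\,:=\,\frac2\pi\,,
\end{equation}
respectively \cite{KMS1,KMS2}; $e^2$ is the fine-structure constant.
We show that this is the only obstruction. If $\sharp\in\{\np,\sr\}$,
$e^2\le1/137$, and $e^2Z\le\gamma_\sharp$, then
\begin{equation}\label{main}
H_\sharp\,\ge\,\tfrac1{25}\,\Hf
-C\,\big(\Lambda\,(N+K)^{3/4}K^{1/4}+m\,K\big)\,,
\end{equation}
where $\Hf$ is the field energy, $m$ the electron mass, and $C$ a
universal constant. At the physical value $e^2=1/137.036$, no-pair
matter is thus stable for $Z\le124$, which covers all known elements,
and unstable for $Z\ge125$. For $H_\sr$ the largest stable atomic
number is $87$.

Relativistic stability at a critical charge was proven by Lieb and Yau
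\cite{LY} for the kinetic energy $|\V{p}|$. Frank, Lieb, and Seiringer
\cite{FLS} added magnetic fields that do not couple to the spin. The
number $\gamma_\np$ was found by Evans, Perry, and Siedentop \cite{EPS}
for one-electron atoms without magnetic field. Still without field,
Balinsky and Evans \cite{BE} treated one-electron molecules up to
$\gamma_\np$, and Hoever and Siedentop \cite{HS} treated many electrons
for $Z\le88$. Stability of the no-pair model with a classical field is
due to Lieb, Siedentop, and Solovej \cite{LSS}, for $Z\le56$. For the
quantized field Lieb and Loss \cite{LL} obtained \eqref{som} for both
operators and $Z\le42$. The last two papers bound the Coulomb energy by
a fraction of $|-i\nabla+\V{A}|$ and use the spectral projection only
to reduce the number of spin states. Their ranges can be enlarged by
means of \cite{FLS}, but the method requires $e^2Z<2/\pi$. For all
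$e^2Z<\gamma_\np$, Matte \cite{Matte} proved that the molecular no-pair
operator is semi-bounded and satisfies higher order estimates, and he
pointed out that \cite{LL} does not cover this range. His lower bound
depends on the nuclear positions and in an unspecified way on $N$
and~$K$.

The article is organized as follows. In Section~\ref{sec-general} we
extend electron wave functions to the half-space
$\RR^3\times[0,\infty)$, a standard way of localizing square root
operators (compare \cite{CS}), and reduce the stability problem in a
classical field to a single one-particle inequality on a half-ball.
In Section~\ref{sec-field} we introduce the quantized field and
transfer this criterion to QED. The one-particle inequality is verified
for $H_\sr$ in Section~\ref{sec-sr} and for $H_\np$ in
Section~\ref{sec-np}. In the latter case the extended wave function
solves a first order system, as in the theory of Hardy spaces
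\cite{SW}, so that the non-local spectral projection turns into a local
constraint. Lemma~\ref{le-id} exploits this constraint: it writes the
critical energy as a sum of squares, up to mass terms and a term
bounded pointwise by the magnetic field. The vector potential does not
appear in the error. An appendix contains the Lieb-Thirring estimate
that we need.

The main results are Theorems~\ref{thm-sr} and~\ref{thm-np}. They also
cover classical fields without any cut-off. For these we reach the
critical charge at $e^2\le1/137$ if an arbitrarily small gradient term
is added to the field energy, and otherwise only for sufficiently small
$e^2$. No such restriction occurs for the quantized field.

\smallskip

\noindent
{\it Notation.} The hermitian $4\times4$ matrices
$\alpha_1,\alpha_2,\alpha_3,\beta$ anticommute and have square one, and
$\vSigma:=-i(\alpha_2\alpha_3,\alpha_3\alpha_1,\alpha_1\alpha_2)$.
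$T_-\ge0$ is the negative part of a self-adjoint operator $T$. We
abbreviate $\tau:=\pi/2$. The value of a constant $C$ may change from
line to line. It never depends on $N$, $K$, $m$, $e$, $\Lambda$, the
nuclei, or the field.

\section{Stability of matter: a general criterion}\label{sec-general}

\noindent
In this section $\V{A}\in C^\infty(\RR^3,\RR^3)$ is a classical vector
potential of arbitrary growth, $\V{B}:=\nabla\wedge\V{A}$, and $m>0$.
The Dirac operator
$$
\DA:=\valpha\cdot\pA+m\beta\,,\qquad\pA:=-i\nabla+\V{A}\,,
$$
is essentially self-adjoint on $C_0^\infty(\RR^3,\CC^4)$ \cite{Ch}, and
$\DA^2=\pA^2+\vSigma\cdot\V{B}+m^2\ge m^2$. The two models correspond
to the projections
$$
P^\np:=1_{(0,\infty)}(\DA)\,,\qquad P^\sr:=\tfrac12(1+\beta)\,.
$$
Both commute with $|\DA|$. The second one selects two-spinors, on which
$|\DA|$ is the square root of the Pauli operator plus $m^2$. The unitary
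matrix $U:=\alpha_1\alpha_2\alpha_3\beta$ anticommutes with $\valpha$
and $\beta$, whence
\begin{equation}\label{doubling}
U\,P^\sharp\,U^*=1-P^\sharp\,,\qquad U\,\vSigma\,U^*=\vSigma\,.
\end{equation}
For distinct $\V{R}_1,\ldots,\V{R}_K\in\RR^3$ and $Z_1,\ldots,Z_K\ge0$,
the Coulomb energy is
$$
\VC:=\sum_{i<i'}\frac{e^2}{|\V{x}_i-\V{x}_{i'}|}
-\sum_{i=1}^N\sum_{j=1}^K\frac{e^2Z_j}{|\V{x}_i-\V{R}_j|}
+\sum_{j<j'}\frac{e^2Z_jZ_{j'}}{|\V{R}_j-\V{R}_{j'}|}\,.
$$
A {\em state} is a normalized vector $\Xi\in\bigwedge^N\Ran P^\sharp$
in the form domain of $\sum_i|\DA^{(i)}|$, where $(i)$ refers to the
$i$-th electron. Its energy is, in the sense of forms,
$$
\cE_\V{A}[\Xi]:=
\SP{\Xi}{\big(\textstyle\sum_i|\DA^{(i)}|+\VC\big)\,\Xi}\,.
$$

We call $\psi$ {\em regular} if
$\psi\in\Ran(P^\sharp\ee^{-\varepsilon|\DA|})$, for some
$\varepsilon>0$. By elliptic regularity its {\em extension},
$$
\Psi(\V{x},t):=(\ee^{-t|\DA|}\psi)(\V{x})\,,
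$$
is smooth on $\RR^3\times[0,\infty)$. A function on the half-space that
multiplies $\psi$ is always evaluated at $t=0$. In the following
hypothesis, and again in Sections~\ref{sec-sr} and~\ref{sec-np}, we
write
$$
r:=|\V{x}|\,,\quad\rho:=(r^2+t^2)^{1/2},\quad
\chi:=\cos(\tau\rho)\,1_{\{\rho<1\}}\,,\quad
\ol\chi:=(1-\chi^2)^{1/2}.
$$

\begin{hypothesis}\label{hyp}
Let $\sharp\in\{\np,\sr\}$, $\gamma\in(0,\gamma_\np]$, and set
$$
v:=\gamma+0.13\,,\qquad c_\gamma:=\tfrac87v^2+\tfrac14\le\tfrac32\,,
\qquad\mu:=\tfrac{137}{8}\gamma^2\,.
$$
There exist $\kappa,\eta>0$ and a measurable $q:(0,1)\to[0,\infty)$
such that:
\begin{enumerate}
\item[(a)] $\rho^2q(\rho)\le4$ and
$0.2373\,\big(2.76+\int_0^1q(\rho)^{5/2}\rho^3\,d\rho\big)\le\kappa$.
\item[(b)] $\kappa\le\mu$ and $\kappa^4\le5.7\,\mu^3$.
\item[(c)] If $m\le\eta$ and $\V{B}=\V{B}_1+\V{B}_2$ on the unit ball,
with $|\V{B}_1|\le1/4$ and $\int_{r<1}|\V{B}_2|^2\le\eta^2$, then every
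regular $\psi$ satisfies
\begin{align}
\Re\SP{\chi^2\psi&}{|\DA|\psi}
-\int\Big(\frac\gamma r+\frac1{200}\Big)|\chi\psi|^2\,d^3\V{x}\nonumber\\
&\ge\int_{\rho<1}\Big\{\tau^2\chi^2
-\Big(q(\rho)-\frac{c_\gamma}{\rho^2}\Big)\ol\chi^2\Big\}
|\Psi|^2\,d^3\V{x}\,dt\,.\label{local}
\end{align}
\end{enumerate}
\end{hypothesis}

\noindent
Let $d_j$ be half the distance from $\V{R}_j$ to the nearest other
nucleus ($d_1:=\infty$, if $K=1$). Given two lengths $0<L_0\le L_1$, let
$\cB_j$ be the open ball about $\V{R}_j$ of radius
$\varrho_j:=\min\{d_j,L_0\}$, and let $\ol{\V{B}}_j$ be the mean value
of $\V{B}$ on $\cB_j$. The balls $\cB_j$ are disjoint subsets of
$\Omega:=\bigcup_j\{|\V{x}-\V{R}_j|<2L_1\}$.

\begin{theorem}\label{thm-general}
Assume Hypothesis~\ref{hyp}, $e^2\le1/137$, and $e^2Z_j=\gamma$, for all
$j$. Then there is some $C_0$, depending only on $\kappa$ and $\eta$,
such that, for all states $\Xi$ and all $0<L_0\le L_1$,
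\begin{equation}\label{master}
\cE_\V{A}[\Xi]\ge-5\int_\Omega|\V{B}|^2
-C_0\sum_{j=1}^K\int_{\cB_j}|\V{B}-\ol{\V{B}}_j|^2
-\frac{6N}{L_1}-C_0K\Big(m+\frac1{L_0}\Big).
\end{equation}
\end{theorem}

\begin{proof}
In this proof $r:=\min_j|\V{x}-\V{R}_j|$ and $\rho:=(r^2+t^2)^{1/2}$.

{\em Step 1: A partition of unity.} We define lengths
$\ell_j\le\varrho_j$ by
$$
\frac1{\ell_j}:=\max\Big\{\frac1{\varrho_j}\,,\;2|\ol{\V{B}}_j|^{1/2},\;
\frac1{\eta^2}\int_{\cB_j}|\V{B}-\ol{\V{B}}_j|^2,\;\frac m\eta\Big\}\,.
$$
The inequality of arithmetic and geometric means and (b) give
$$
\frac\mu{\varrho_j}+2.3\cdot\frac{4\pi}3\varrho_j^3\,|\ol{\V{B}}_j|^2
\ge4\Big(\frac{\mu^3}{27}\cdot2.3\cdot\frac{4\pi}3\Big)^{1/4}
|\ol{\V{B}}_j|^{1/2}\ge2\kappa\,|\ol{\V{B}}_j|^{1/2}.
$$
Since also $\kappa\le\mu$, it follows that
\begin{equation}\label{budget}
\frac\kappa{\ell_j}\le\frac\mu{d_j}+\frac\mu{L_0}
+2.3\int_{\cB_j}|\V{B}|^2
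+\frac\kappa{\eta^2}\int_{\cB_j}|\V{B}-\ol{\V{B}}_j|^2
+\frac{\kappa m}\eta\,.
\end{equation}
The half-balls of radius $\ell_j$ about $(\V{R}_j,0)$ are disjoint. Let
$\chi_j$ be equal to $\cos(\tau\rho/\ell_j)$ on the $j$-th half-ball and
zero elsewhere. Let $\chi_\infty$ be equal to $0$ for $\rho\le L_1$, to
$\sin(\tau(\rho/L_1-1))$ for $L_1\le\rho\le2L_1$, and to $1$ otherwise.
Finally, we define $\chi_0\ge0$ by
$\chi_0^2+\sum_{j=1}^K\chi_j^2+\chi_\infty^2=1$. All these functions
are Lipschitz continuous.

{\em Step 2: The Coulomb potential.} Let $Z:=\gamma/e^2$. The
electrostatic inequality of Lieb and Yau \cite[Theorem~6]{LY}, with the
parameter $10/11$, states that
\begin{equation}\label{LY}
\VC\ge-\sum_{i=1}^NW(\V{x}_i)+\frac{e^2Z^2}8\sum_{j=1}^K\frac1{d_j}\,,
\qquad W:=\frac\gamma r+W_1\,,
\end{equation}
where, at the points whose nearest nucleus is $\V{R}_j$,
$$
W_1:=\begin{cases}
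e^2\big/\big(2d_j(1-r^2/d_j^2)\big)\,,&r\le10d_j/11\,,\\
e^2(\sqrt{2Z}+1/2)/r\,,&r>10d_j/11\,.
\end{cases}
$$
From $e^2\le1/137$ we get $e^2Z^2/8\ge\mu$ and $W_1\le0.12/r$. Moreover,
$W_1\le0.02/r$, for $r\le10d_j/11$, and $W_1\le1/(200d_j)$, for
$r\le d_j/2$. In the ball of radius $\ell_j\le d_j$ about $\V{R}_j$ we
have $\chi_0^2\ge1/2$, for $r\ge\ell_j/2$, and $\chi_0^2\ge0.97$, for
$r\ge10\ell_j/11$. Hence,
\begin{equation}\label{W}
W\le\sum_{j=1}^K\Big(\frac\gamma r+\frac1{200\,\ell_j}\Big)\chi_j^2
+\frac vr\,(\chi_0^2+\chi_\infty^2)\,.
\end{equation}

{\em Step 3: One particle.} Let $\psi$ be regular and let $g$ be one of
the functions of Step~1. We differentiate $\Re\SP{g^2\Psi}{|\DA|\Psi}$
with respect to $t$ and integrate over $[0,\infty)$. Since $\Psi$ decays
exponentially in $t$ and $[\DA,g]=-i\valpha\cdot\nabla_\V{x}g$, this
gives
\begin{equation}\label{IMS}
\Re\SP{g^2\psi}{|\DA|\psi}=\int\big(|\partial_t(g\Psi)|^2
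+|\DA(g\Psi)|^2-|\nabla g|^2|\Psi|^2\big)\,d^3\V{x}\,dt\,,
\end{equation}
where $\nabla$ is the gradient in all four variables. We use
\eqref{IMS} for $\chi_0$ and $\chi_\infty$ and drop the positive terms
for $\chi_\infty$. The gradient terms in the shell
$L_1\le\rho\le2L_1$ add up to at most $2\tau^2\|\psi\|^2/L_1$, because
$\|\Psi(\cdot,t)\|\le\|\psi\|$. Furthermore,
$v\chi_\infty^2/r\le v/L_1$ and $2\tau^2+v\le6$.

For $\chi_j$, $1\le j\le K$, we use \eqref{local} after a translation
and a dilation by $\ell_j$. The dilation multiplies $m$ and
$\int|\V{B}-\ol{\V{B}}_j|^2$ by $\ell_j$ and $\ol{\V{B}}_j$ by
$\ell_j^2$, so that (c) applies. The term $\tau^2\chi^2$ in
\eqref{local} cancels the term $|\nabla\chi_0|^2$ of \eqref{IMS} on the
$j$-th half-ball.

Let $\Phi:=\chi_0\Psi$ and $b:=v/\rho-t/(4\rho^2)$. With $y:=t/\rho$ we
have
$$
\rho^2(b^2-\partial_tb)=v^2+\tfrac14+\tfrac12vy-\tfrac7{16}y^2
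\le c_\gamma\,.
$$
Expanding $\int_0^\infty|\partial_t\Phi+b\,\Phi|^2dt\ge0$ we thus find,
whenever $r>0$,
$$
\int_0^\infty|\partial_t\Phi|^2dt-\frac vr\,|\Phi(\V{x},0)|^2
\ge-\int_0^\infty\frac{c_\gamma}{\rho^2}\,|\Phi|^2dt\,.
$$
Let $Q$ be equal to $\ell_j^{-2}q(\rho/\ell_j)$ on the $j$-th half-ball
and to $c_\gamma/\rho^2$ outside the half-balls, and let $h_t$ be the
Dirichlet realization of $\pA^2+\vSigma\cdot\V{B}-Q(\cdot,t)$ in
$L^2(\Omega,\CC^4)$. Together with \eqref{W} the preceding estimates
show that
\begin{equation}\label{one}
\SP{\psi}{(|\DA|-W+6/L_1)\,\psi}\ge
\int_0^\infty\SP{\Phi(\cdot,t)}{h_t\,\Phi(\cdot,t)}\,dt\,.
\end{equation}

{\em Step 4: The exclusion principle.} Let $\psi_1,\ldots,\psi_p$ be
regular with $\sum_\nu|\psi_\nu\rangle\langle\psi_\nu|\le P^\sharp$, and
set
$\Gamma_t:=\sum_\nu|\Phi_\nu(\cdot,t)\rangle\langle\Phi_\nu(\cdot,t)|$.
Then $\Gamma_t\le\chi_0P^\sharp\chi_0$. As in \cite{LSS} we infer from
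\eqref{doubling} that $\Gamma_t+U\Gamma_tU^*\le1$ and, since $U$
commutes with $h_t$, that $\Tr(h_t\Gamma_t)\ge-\frac12\Tr(h_t)_-$.
A hemisphere of radius $\rho$ in $\RR^4$ has area $\pi^2\rho^3$, and
$c_\gamma^{5/2}\le2.76$. Therefore, (a) implies
$$
Q\le\frac4{t^2}\,,\qquad
\frac{0.2373}{\pi^2}\int Q^{5/2}\,d^3\V{x}\,dt
\le\sum_{j=1}^K\frac\kappa{\ell_j}\,.
$$
Now \eqref{one} and Lemma~\ref{le-LT} yield
\begin{equation}\label{sum}
\sum_\nu\SP{\psi_\nu}{W\psi_\nu}\le
\sum_\nu\SP{\psi_\nu}{(|\DA|+6/L_1)\,\psi_\nu}
+\sum_{j=1}^K\frac\kappa{\ell_j}+2.63\int_\Omega|\V{B}|^2.
\end{equation}
Applying this to $\ee^{-\varepsilon|\DA|}\psi_\nu$ and using Fatou's
lemma, we extend \eqref{sum} to countable families in the form domain
of $|\DA|$ with $\sum_\nu|\psi_\nu\rangle\langle\psi_\nu|\le P^\sharp$.
The one-particle density matrix of a state is of this form and has trace
$N$. So \eqref{master} follows from \eqref{LY}, \eqref{sum}, and
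\eqref{budget}, because $\mu<15$ and $2.63+2.3<5$.
\end{proof}

\noindent
The bound \eqref{sum} with $K=1$ shows that each attractive term in
$\VC$ has a finite expectation. Moreover, $\VC$ is affine in each $Z_j$.
As observed in \cite{DL}, a lower bound which is uniform in the nuclear
positions and non-increasing in $K$ therefore extends from the case
$e^2Z_j\in\{0,\gamma\}$ to all $e^2Z_j\in[0,\gamma]$. We shall also use
the Poincar\'e inequality
\begin{equation}\label{Poincare}
\sum_{j=1}^K\int_{\cB_j}|\V{B}-\ol{\V{B}}_j|^2
\le L_0^2\int_\Omega|\nabla\V{B}|^2.
\end{equation}
Gradient terms of this type occur in the non-relativistic stability
proof of \cite{FFG} as well. In our units the classical field energy is
$(8\pi e^2)^{-1}\int|\V{B}|^2$, and $137/8\pi>5.45$.

\begin{corollary}\label{cor-cl}
Assume Hypothesis~\ref{hyp}. There exist $e_0,C>0$ such that the
following holds, for all states $\Xi$, provided that $e^2Z_j\le\gamma$,
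for all $j$. If $e\le e_0$, then
\begin{equation}\label{cl1}
\cE_\V{A}[\Xi]+\frac1{8\pi e^2}\int_{\RR^3}|\V{B}|^2\ge-C\,m\,K\,.
\end{equation}
If $e^2\le1/137$, then, for every $L>0$,
\begin{equation}\label{cl2}
\cE_\V{A}[\Xi]+\frac1{8\pi e^2}\int_{\RR^3}
\big(|\V{B}|^2+L^2|\nabla\V{B}|^2\big)\ge-C\,(m+1/L)\,K\,.
\end{equation}
\end{corollary}

\begin{proof}
For \eqref{cl1} choose $e_0$ with $8\pi e_0^2(5+C_0)\le1$ and
$e_0^2\le1/137$, use
$\int_{\cB_j}|\V{B}-\ol{\V{B}}_j|^2\le\int_{\cB_j}|\V{B}|^2$, and let
$L_0=L_1\to\infty$ in \eqref{master}. For \eqref{cl2} use
\eqref{Poincare} with $L_0:=L/\sqrt{C_0}$ and let $L_1\to\infty$.
\end{proof}

\section{The quantized radiation field}\label{sec-field}

\noindent
We use the conventions of \cite{Matte}, except that we keep the mass
$m$. Let $\Fock$ be the bosonic Fock space over
$L^2(\RR^3\times\ZZ_2)$, with creation and annihilation operators
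$a^\dagger$ and $a$, and let $\Hf:=d\Gamma(|\V{k}|)$. For $\Lambda>0$,
the quantized vector potential is
$$
\V{A}(\V{x}):=a^\dagger(\V{G}_\V{x})+a(\V{G}_\V{x})\,,\qquad
\V{G}_\V{x}(\V{k},\lambda):=-e\,
\frac{1_{\{|\V{k}|\le\Lambda\}}}{2\pi\sqrt{|\V{k}|}}\,
\ee^{-i\V{k}\cdot\V{x}}\,\veps(\V{k},\lambda)\,.
$$
The polarization vectors $\veps(\V{k},0)$, $\veps(\V{k},1)$ form a real
orthonormal basis of the plane orthogonal to $\V{k}$. We choose them
measurable and even in $\V{k}$.

The components of $\V{A}$ at all points commute. In the Schr\"odinger
representation $\Fock$ is the $L^2$-space of a probability measure and
$\V{A}$ is multiplication by a Gaussian random field. Its covariance is
smooth, so by Sobolev's embedding we may assume that all its
realizations are smooth. The operator $\DA$ in
$L^2(\RR^3,\CC^4)\otimes\Fock$ is essentially self-adjoint on the usual
domain of smooth, compactly supported finite particle vectors
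\cite[Section~3]{Matte}. Hence its closure is the direct integral of the
classical Dirac operators of these realizations. The same then holds for
$|\DA|$ and $P^\sharp$. We consider the quadratic form
$$
H_\sharp:=\sum_{i=1}^N|\DA^{(i)}|+\VC+\Hf
\quad\text{in}\quad
\Big(\prod_{i=1}^NP^{\sharp,(i)}\Big)
\Big({\textstyle\bigwedge^N}L^2(\RR^3,\CC^4)\otimes\Fock\Big),
$$
on all vectors of finite kinetic and field energy. These are the two
models of \cite{LL}. The operator $H_\np$ is that of
\cite[Section~6]{Matte} with the nuclear repulsion included.

\begin{corollary}\label{cor-qed}
Assume Hypothesis~\ref{hyp}, $e^2\le1/137$, and $e^2Z_j\le\gamma$, for
all $j$. Then \eqref{main} holds in the sense of quadratic forms.
\end{corollary}

\begin{proof}
We first recall the local bound on the field from \cite{BFG,LL}. Let
$\Xi$ be normalized and $\V{f}_\V{x}:=\nabla\wedge\V{G}_\V{x}$. The
commutation relations and Plancherel's theorem give
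\begin{gather*}
\|\V{B}(\V{x})\,\Xi\|^2\le4\|a(\V{f}_\V{x})\,\Xi\|^2
+2\|\V{f}_\V{x}\|^2,\qquad
\|\V{f}_\V{x}\|^2=e^2\Lambda^4/2\pi\,,\\
\int_{\RR^3}\|a(\V{f}_\V{x})\,\Xi\|^2\,d^3\V{x}
\le2\pi e^2\SP{\Xi}{\Hf\,\Xi}\,.
\end{gather*}
Consequently,
\begin{equation}\label{field}
\int_\Omega\|\V{B}(\V{x})\,\Xi\|^2\,d^3\V{x}
\le8\pi e^2\SP{\Xi}{\Hf\,\Xi}+e^2\Lambda^4|\Omega|/\pi\,.
\end{equation}
The same bound holds with $\Lambda^{-1}\nabla\V{B}$ in place of $\V{B}$.

Let $e^2Z_j=\gamma$, for all $j$. We apply \eqref{master} and
\eqref{Poincare} with $L_0:=(5C_0)^{-1/2}/\Lambda$ to each realization
of the field and integrate. (The attraction has a finite expectation by
\eqref{sum}, \eqref{budget}, and \eqref{field}.) Since
$|\Omega|\le CL_1^3K$, we obtain
$$
H_\sharp\ge(1-5.2\cdot8\pi e^2)\,\Hf
-C\big(\Lambda^4L_1^3K+N/L_1+(\Lambda+m)K\big)\,.
$$
Here $5.2\cdot8\pi/137<24/25$. We choose $L_1:=L_0\,((N+K)/K)^{1/4}$ and
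pass to smaller charges as explained after Theorem~\ref{thm-general}.
\end{proof}

\section{The semi-relativistic Pauli-Fierz operator}\label{sec-sr}

\noindent
It remains to verify Hypothesis~\ref{hyp}, and $\V{A}$ is classical from
now on. We introduce the coordinates $s\in\RR$, $\theta\in[0,\pi/2]$,
and $\hat{\V{x}}\in\mathbb{S}^2$ by
$$
\rho=\ee^s,\qquad t=\rho\cos\theta\,,\qquad
\V{x}=\rho\,S\,\hat{\V{x}}\,,\qquad S:=\sin\theta\,,
$$
so that $d^3\V{x}\,dt=r^2\rho^2\,ds\,d\theta\,d\hat{\V{x}}$. Two
elementary inequalities are used for both models. If $u$ is locally
Lipschitz on $(-\infty,0]$ and $u(0)=0$, then
$|u(s)|^2\le|s|\int|u'|^2$, whence
\begin{equation}\label{Hardy}
\int_{-\infty}^0\ee^{as}\,|u|^2\,ds
\le\frac1{a^2}\int_{-\infty}^0|u'|^2\,ds\,,\qquad a>0\,.
\end{equation}
Next, let $f\ge0$ vanish for $\rho\ge1$, with
$f(\cdot,t)\in H^1(\RR^3)$, for $t>0$. At fixed $t$, H\"older's
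inequality gives $\|f\|_4^4\le\|\rho^{1/4}f\|_6^3\,\|\rho^{-3/4}f\|_2$.
By the inequalities of Sobolev and Young it follows, for $\V{B}_2$ as in
Hypothesis~\ref{hyp}(c), that
\begin{equation}\label{Sobolev}
\int|\V{B}_2|\,f^2\,d^3\V{x}\,dt\le C\eta
\int\big(\rho^{1/2}|\nabla f|^2+\rho^{-3/2}f^2\big)\,d^3\V{x}\,dt\,.
\end{equation}
Finally, we set $z:=\tau\rho\cot(\tau\rho)$, so that
$\tau\rho\,\chi=z\,\ol\chi$, for $\rho<1$. The power series of $z$ has
the form $1-\sum_{l\ge1}b_l\rho^{2l}$ with $b_l>0$, and $z(1)=0$,
$z'(1)=-\tau^2$. Therefore,
\begin{equation}\label{z}
1-\rho^2\le z\le\min\{1,\tau^2(1-\rho)\}\,,\qquad\rho\in(0,1]\,.
\end{equation}

\begin{theorem}\label{thm-sr}
Let $e^2\le1/137$, $m,\Lambda>0$, $N,K\in\NN$, and $0\le e^2Z_j\le2/\pi$,
for all $j$. Then $H_\sr$ satisfies \eqref{main} with a universal
constant, for all positions of the nuclei. For smooth classical fields
the conclusions of Corollary~\ref{cor-cl} hold with $\sharp=\sr$ and
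$\gamma=2/\pi$.
\end{theorem}

\begin{proof}
We verify Hypothesis~\ref{hyp} with $\gamma=2/\pi$, $q(\rho)=4/\rho$,
and $\kappa=6$. Here $c_\gamma\le1$, $\mu\ge6.9$, and
$\int_0^1q^{5/2}\rho^3d\rho=64/3$, so that (a) and (b) hold.

To prove (c) we start from the half-space proof of Kato's inequality;
see, e.g., \cite{DDM}. The function $h:=\theta/r$ is harmonic,
$|\nabla h|\le Ch/\rho$, and $-\partial_th=\gamma h/r$ at $t=0$. Writing
$f:=\chi|\Psi|=h\,u$ and integrating by parts we get
\begin{align*}
\cG:=&\int|\nabla f|^2\,d^3\V{x}\,dt-\int\frac\gamma r|\chi\psi|^2d^3\V{x}
=\int h^2|\nabla u|^2\,d^3\V{x}\,dt\\
\ge&\int\theta^2\big(|\partial_su|^2+|\partial_\theta u|^2\big)
\,ds\,d\theta\,d\hat{\V{x}}\,.
\end{align*}
By \eqref{Hardy}, $\int\rho^{a-2}f^2\le\cG/a^2$, for $a>0$. The case
$a=1/2$ and \eqref{Sobolev} give $\int|\V{B}_2|f^2\le C\eta\,\cG$.
Integrating $\partial_\theta(\theta^3u^2)$ we find
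$$
\tau^2u^2|_{\theta=\pi/2}\le\int_0^{\pi/2}
\theta^2\big(3u^2+|\partial_\theta u|^2\big)\,d\theta\,.
$$
We multiply this by $\rho$, integrate, and use \eqref{Hardy} with $a=1$
to obtain $\|\chi\psi\|^2\le3\,\cG$. By \eqref{IMS} and the diamagnetic
inequality the left side of \eqref{local} is thus at least
$$
\big(1-\tfrac3{200}-C\eta\big)\,\cG
-\int_{\rho<1}\big(\tfrac14\chi^2+\tau^2\ol\chi^2\big)|\Psi|^2.
$$
For small $\eta$, the first term is at least
$0.98\,\cG\ge\int(2.8+0.28/\rho)f^2$. Since $\tau^2<2.5<2.8-1/4$ and
$0.28/\tau^2>0.11$, the bound \eqref{local} follows from
$$
1-4\rho+2.5\rho^2\le0.11\,z^2/\rho\,,\qquad\rho\in(0,1]\,.
$$
The left side of this inequality is negative on $[1/3,1]$. For
$\rho\le1/3$, it is at most $1-3\rho\le1/(12\rho)$, while
$0.11\,z^2\ge0.11\,(8/9)^2>1/12$ by \eqref{z}. The assertions now follow
from Corollaries~\ref{cor-cl} and~\ref{cor-qed}.
\end{proof}

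\section{The no-pair operator}\label{sec-np}

\noindent
In this section $\gamma:=\gamma_\np$ and $\psi\in\Ran P^\np$ is regular.
Its extension solves the first order system
\begin{equation}\label{CR}
(\partial_t+\valpha\cdot\pA)\,\Psi=-m\beta\,\Psi\,.
\end{equation}
We write this system in polar coordinates. Let
$$
n:=-i\valpha\cdot\hat{\V{x}}\,,\qquad\V{L}:=\V{x}\wedge\pA\,,\qquad
\cK:=1+\vSigma\cdot\V{L}\,.
$$
Then $n^*=-n$ and $n^2=-1$. On each sphere $r=\mathrm{const}$ the
operator $\cK$ is symmetric and anticommutes with $n$. Hence
$\ee^{an}\cK$ is symmetric, for every $a\in\RR$. We further set
$$
\nabla_r:=\partial_r+i\hat{\V{x}}\cdot\V{A}\,,\qquad
\nabla_s:=r\nabla_r+t\partial_t\,,\qquad
\nabla_\theta:=t\nabla_r-r\partial_t\,.
$$
The covariant derivatives $\nabla_s$ and $\nabla_\theta$ commute with
each other and with $n$. Finally, we split
$\vSigma\cdot\V{B}=M_\parallel+M_\perp$ with
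$M_\parallel:=(\vSigma\cdot\hat{\V{x}})(\V{B}\cdot\hat{\V{x}})$. The
matrix $M_\parallel$ commutes with $n$, and $M_\perp$ anticommutes with
both $n$ and $M_\parallel$. The Clifford relations and
$\pA\wedge\pA=-i\V{B}$ imply
\begin{gather}
\valpha\cdot\pA=n\,\big(\nabla_r+(1-\cK)/r\big)\,,\label{polar}\\
(\vSigma\cdot\V{L})^2+\vSigma\cdot\V{L}=\V{L}^2+r^2M_\parallel\,,\qquad
[\nabla_r,\cK]=r\,M_\perp\,.\label{curv}
\end{gather}

For $\V{A}=0$ and $m=0$, the system \eqref{CR} has the matrix solution
$r^{-1}\big(\theta+n\,(\theta\cot\theta-1)\big)$. It plays the role of
$h$ in the previous section, and we shall remove its phase from $\Psi$.
So we define
$$
\phi(\theta):=\arctan(\cot\theta-1/\theta)\le0\,,\quad
\vt:=\theta+2\phi\,,\quad\vt_0:=\vt(\pi/2)\,,\quad\delta:=\vt_0-\vt\,.
$$
These functions are smooth on $[0,\pi/2]$, and $\phi(0)=0$. The critical
constant enters through $\tan\phi(\pi/2)=-2/\pi$, which gives
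$$
\cos\vt_0=\gamma\,,\qquad
\vs:=\sin\vt_0=\frac{\pi^2-4}{\pi^2+4}<0.425\,.
$$
A differentiation and the addition theorems show that
\begin{equation}\label{phi}
-\phi'=\frac{\sin\vt}S=\Big(\frac1{S^2}-\frac1{\theta^2}\Big)\cos^2\phi
\in[0,1]\,.
\end{equation}
Thus $0\le\vt\le\theta$ and $|\vt'|\le1$, whence
$|\delta|\le\pi/2-\theta$ and
\begin{equation}\label{delta}
\cos\delta\ge S\,.
\end{equation}
Since $\cos\vt_0>0$, both $\cos\vt$ and $\cos\delta$ have a positive
minimum on $[0,\pi/2]$.

In the rest of this section
$(f,g):=\Re\int_{\mathbb{S}^2}\SP fg_{\CC^4}\,d\hat{\V{x}}$ and
$\|f\|^2:=(f,f)$; these are functions of $s$ and $\theta$. We set
\begin{gather*}
X:=r\,\ee^{-\phi n}\,\Psi\,,\qquad I:=\|X\|^2,\qquad
\xi:=\nabla_sX\,,\qquad\lambda:=\vSigma\cdot\V{L}\,X\,,\\
\zeta:=n\xi+\ee^{-\vt_0n}\lambda\,,\qquad
T:=\frac{2\cos\delta}S\,\|\V{L}X\|^2-\|\lambda\|^2.
\end{gather*}
As $\hat{\V{x}}\cdot\V{L}=0$, only two components of $\V{L}X$ contribute
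to $\lambda$ at each point. Hence $\|\lambda\|^2\le2\|\V{L}X\|^2$, and
\eqref{delta} shows that
$$
T\ge0\,.
$$
(This use of the Cauchy-Schwarz inequality, together with the first
identity in \eqref{curv}, is the argument behind Friedrich's eigenvalue
bound \cite{Fr}.)

\begin{lemma}\label{le-id}
There exist a spinor field $F$ with $|F|=m\rho|X|$ and a hermitian matrix
function $M$ of norm at most $2S|\V{B}|$ such that
\begin{equation}\label{eqX}
\nabla_\theta X=n\xi+S^{-1}G+F\,,\qquad
G:=\ee^{-\vt n}\lambda+\cos\vt\,X\,,
\end{equation}
and
\begin{align}
\partial_\theta(X,\zeta)&+\partial_s
\big\{\tfrac12\partial_sI+\vs I-(X,nF)\big\}\nonumber\\
&=\|\xi\|^2+\|\zeta\|^2+T+2(F,\zeta-\vs nX)+\rho^2(X,MX)\,.\label{id}
\end{align}
At $\theta=\pi/2$ we have
\begin{equation}\label{bv}
(X,\zeta)=r^3\,\big(\psi,(\valpha\cdot\pA-\gamma/r)\,\psi\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y:=r\Psi$. Since
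$\rho(\partial_t+n\nabla_r)=\ee^{\theta n}(\nabla_s+n\nabla_\theta)$,
the equations \eqref{CR} and \eqref{polar} give
$$
\nabla_\theta Y=n\nabla_sY+S^{-1}\ee^{-\theta n}\cK Y
+m\rho\,n\,\ee^{-\theta n}\beta Y\,.
$$
We insert $Y=\ee^{\phi n}X$ and obtain
$\nabla_\theta X=n\xi+S^{-1}\ee^{-\vt n}\cK X-\phi'nX+F$ with
$F:=m\rho\,n\,\ee^{-(\theta+\phi)n}\beta Y$. By \eqref{phi} this is
\eqref{eqX}, because
\begin{equation}\label{G}
G=\ee^{-\vt n}\cK X+\sin\vt\,nX\,.
\end{equation}
Next, $\ee^{-\vt_0n}=\gamma-\vs n$ and $(X,nX)=0$ imply
\begin{equation}\label{Xzeta}
(X,\zeta)=(X,n\xi)+(X,\ee^{-\vt_0n}\cK X)-\gamma I\,.
\end{equation}
At $\theta=\pi/2$ the first two terms on the right add up to
$(Y,n\nabla_sY-n\cK Y)$, so that \eqref{bv} follows from \eqref{polar}.

We differentiate \eqref{Xzeta}, using the symmetry of
$\ee^{-\vt_0n}\cK$ and $[\nabla_\theta,\cK]=t\,r\,M_\perp$:
$$
\partial_\theta(X,\zeta)=2(\nabla_\theta X,\zeta-\vs nX)
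+\partial_s(X,n\nabla_\theta X)+t\,r\,(X,\ee^{-\vt_0n}M_\perp X)\,.
$$
Into the first two terms we insert the three summands of \eqref{eqX}.
The summand $F$ produces the two terms of \eqref{id} that contain $F$.
Since $\|\zeta-n\xi\|=\|\lambda\|$, the summand $n\xi$ contributes
$$
\|\xi\|^2+\|\zeta\|^2-\|\lambda\|^2-\vs\,\partial_sI
-\tfrac12\partial_s^2I\,.
$$
The contribution of $G$ consists of two parts. By \eqref{G},
$nG=(n\ee^{-\vt n}\cK-\sin\vt)X$, where the operator in parentheses is
symmetric. With $[\nabla_s,\cK]=r^2M_\perp$ this gives
$$
2(G,n\xi)+\partial_s(X,nG)=r^2(X,n\ee^{-\vt n}M_\perp X)\,.
$$
For the second part we use
$\cos\vt\,\ee^{-\vt_0n}+\vs n\,\ee^{-\vt n}=\cos\delta$ and
\eqref{curv}:
\begin{align*}
2(G,\ee^{-\vt_0n}\lambda-\vs nX)
&=2\cos\delta\,\big(\|\lambda\|^2+(X,\lambda)\big)\\
&=2\cos\delta\,\big(\|\V{L}X\|^2+r^2(X,M_\parallel X)\big)\,.
\end{align*}
Dividing both parts by $S$ and adding all contributions we arrive at
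\eqref{id} with
$$
M:=S\,\big\{2\cos\delta\,M_\parallel
+(\cos\theta\,\ee^{-\vt_0n}+n\ee^{-\vt n})\,M_\perp\big\}\,.
$$
The two summands in braces are hermitian and anticommute. Their squares
are at most $4|\V{B}\cdot\hat{\V{x}}|^2$ and
$4|\V{B}\wedge\hat{\V{x}}|^2$, respectively. Thus
$M^2\le4S^2|\V{B}|^2$.
\end{proof}

\begin{theorem}\label{thm-np}
Let $e^2\le1/137$, $m,\Lambda>0$, $N,K\in\NN$, and
$$
0\le e^2Z_j\le\frac2{2/\pi+\pi/2}\,,\qquad j=1,\ldots,K\,.
$$
Then there is a universal constant $C$ such that, for all positions of
the nuclei,
$$
H_\np\ge\tfrac1{25}\,\Hf
-C\,\big(\Lambda\,(N+K)^{3/4}K^{1/4}+m\,K\big)\,.
$$
For smooth classical fields the conclusions of Corollary~\ref{cor-cl}
hold with $\sharp=\np$ and $\gamma=\gamma_\np$.
\end{theorem}

\begin{proof}
By Corollaries~\ref{cor-cl} and~\ref{cor-qed} it suffices to verify
Hypothesis~\ref{hyp}. We choose $q(\rho):=7/\rho-3$ and $\kappa:=11$.
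Then $\rho^2q\le4$, and the Cauchy-Schwarz inequality gives
\begin{align*}
\Big(\int_0^1q^{5/2}\rho^3d\rho\Big)^2
&\le\int_0^1(7-3\rho)^2\rho^{1/2}d\rho\int_0^1(7-3\rho)^3\rho^{1/2}d\rho\\
&\le18.44\cdot100.27<43^2.
\end{align*}
As $0.2373\cdot45.76<11$, Condition~(a) holds. Condition~(b) follows
from $\mu\ge14$ and $11^4<5.7\cdot14^3$.

We turn to (c), where we may assume that $\eta\le1$. Let $w:=\chi^2$ and
$\tilde\xi:=\xi+\rho X/2$. We write $\iint$ for the integral with
respect to $ds\,d\theta$ over $(-\infty,0)\times(0,\pi/2)$. For a
function $g$ of $\rho$, we have
$$
\iint g\,\rho^2I=\int_{\rho<1}g\,|\Psi|^2\,d^3\V{x}\,dt\,,\qquad
\int_{-\infty}^0g\,\rho\,I|_{\theta=\pi/2}\,ds
=\int_{r<1}g\,|\psi|^2\,d^3\V{x}\,.
$$
All error terms will be compared with
$$
\cR:=\cR_0+\iint\rho^2I\,,\qquad
\cR_0:=\iint w\,\big(\|\tilde\xi\|^2+\|\zeta\|^2+T\big)\,.
$$
We multiply \eqref{id} by $w$ and integrate. We insert
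$\|\xi\|^2=\|\tilde\xi\|^2-\frac12\rho\,\partial_sI-\frac14\rho^2I$ and
move all $s$-derivatives to the weights. Since $X=O(r)$ and since $w$
and $\partial_sw$ vanish at $s=0$, the only boundary term is \eqref{bv}.
The result is
\begin{align}
\int w\,\Re&\SP{\psi}{(\valpha\cdot\pA-\gamma/r)\psi}_{\CC^4}\,d^3\V{x}
=\cR_0+\iint\rho^2\big\{\Theta\,I+w\,(X,MX)\big\}\nonumber\\
&+\iint\big\{2w\,(F,\zeta-\vs nX)-(\partial_sw)\,(X,nF)\big\}\,,
\label{int-id}
\end{align}
where, with primes denoting derivatives with respect to $\rho$,
\begin{align*}
\Theta&:=-\frac{w''}2-\Big(\frac12-\vs\Big)\frac{w'}\rho+\frac{w'}2
+\frac w{2\rho}-\frac w4\\
&\phantom{:}=\tau^2(\chi^2-\ol\chi^2)
+\tau\chi\ol\chi\,\Big(\frac{1-2\vs}\rho-1\Big)
+\chi^2\Big(\frac1{2\rho}-\frac14\Big)\,.
\end{align*}
Now we apply Lemma~\ref{le-err} below. By \eqref{err1} and
$|\partial_sw|\le\tau\rho$, the second line of \eqref{int-id} is bounded
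in modulus by $Cm\cR$. By \eqref{err3} and $|\V{B}_1|\le1/4$, the term
containing $M$ is at least $-\frac12\iint w\rho^2I-C\eta\cR$. Since
$|\DA|\psi=\DA\psi$, the left sides of \eqref{local} and \eqref{int-id}
differ by at most $(m+\frac1{200})\int w|\psi|^2$. By \eqref{err1} and
\eqref{err2} this is at most
$0.03\iint w\rho I+(\frac1{200}+Cm)\cR$.

We fix $\eta$ so small that all these multiples of $\cR$ add up to at
most $\cR/100$. As $\cR_0\ge0$, the left side of \eqref{local} is then
bounded below by
$$
\int_{\rho<1}\Big\{\Theta-\frac{\chi^2}2-\frac{0.03\,\chi^2}\rho
-0.01\Big\}\,|\Psi|^2\,d^3\V{x}\,dt\,.
$$
We use $1\le\ol\chi^2+\chi^2/\rho$, $\tau^2+0.01<2.5$, and
$1-2\vs>0.15$ to see that the expression in braces is at least
$$
\tau^2\chi^2-\frac{\ol\chi^2}{\rho^2}\Big\{2.5\rho^2+z\,(\rho-0.15)
+\frac{z^2}{\tau^2}\Big(0.75-\frac{0.46}\rho\Big)\Big\}\,.
$$
Since $\rho^2q-c_\gamma\ge7\rho-3\rho^2-1.5$, it remains to show that
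$$
E:=(1-\rho)(1.5-5.5\rho)+z\,(\rho-0.15)
+\frac{z^2}{\tau^2}\Big(0.75-\frac{0.46}\rho\Big)\le0
$$
on $(0,1]$. For $\rho\ge1/2$, the upper bounds in \eqref{z} give
$$
E\le(1-\rho)\big(1.5-5.5\rho+2.5\,(\rho-0.15)+0.29\big)
=(1-\rho)(1.415-3\rho)\le0\,.
$$
For $\rho\le1/2$, the factor $0.75-0.46/\rho$ is negative, and \eqref{z}
gives $z^2/\tau^2\ge0.4\,(1-2\rho^2)$ and
$z\,(\rho-0.15)\le\rho-0.15\,(1-\rho^2)$. Hence,
\begin{align*}
\rho E&\le\rho\,(1.65-5.632\rho+5.05\rho^2)-0.184\\
&\le5.05\,\rho\,(0.56-\rho)^2+0.08\,\rho-0.184\\
&\le5.05\cdot\tfrac4{27}\,(0.56)^3+0.04-0.184<0\,.
\end{align*}
This proves (c).
\end{proof}

\begin{lemma}\label{le-err}
With the notation of the preceding proof and for $m\le1$,
\begin{align}
\iint w\,\rho^{1/2}I&\le C\,\cR\,,\label{err1}\\
\int w\,|\psi|^2\,d^3\V{x}&\le(6+2m)\iint w\,\rho\,I+\cR_0\,,\label{err2}\\
\int w\,S\,|\V{B}_2|\,|\Psi|^2\,d^3\V{x}\,dt&\le C\eta\,\cR\,.\label{err3}
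\end{align}
\end{lemma}

\begin{proof}
The function $u:=\chi\|X\|$ vanishes at $s=0$, and
$|\partial_su|\le\chi\|\tilde\xi\|+(\tau+\frac12)\rho\|X\|$. So
\eqref{err1} follows from \eqref{Hardy}.

We insert $\ee^{-\vt n}\lambda=\ee^{\delta n}(\zeta-n\xi)$ into
\eqref{eqX} and get
$$
S\,\nabla_\theta X=\cos\vt\,X+(S-\ee^{\delta n})\,n\xi
+\ee^{\delta n}\zeta+SF\,.
$$
The squared norm of the matrix $S-\ee^{\delta n}$ is
$1+S^2-2S\cos\delta\le1$, by \eqref{delta}. For $\rho\le1$, it follows
that
\begin{align*}
\partial_\theta(SI)&\le3I+2\|X\|\big(\|\xi\|+\|\zeta\|+\|F\|\big)\\
&\le(6+2m)\,I+\|\tilde\xi\|^2+\|\zeta\|^2.
\end{align*}
Therefore,
\begin{equation}\label{trace}
I|_{\theta=\pi/2}\le\int_0^{\pi/2}
\big((6+2m)\,I+\|\tilde\xi\|^2+\|\zeta\|^2\big)\,d\theta\,,
\end{equation}
which implies \eqref{err2}.

Let $J:=\|\tilde\xi\|^2+\|\zeta\|^2+T+I$, so that
$\iint w\rho^{1/2}J\le C\cR$ by \eqref{err1}. We have
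$\|\xi\|^2+\|\lambda\|^2\le CJ$. The definition of $T$ and the positive
lower bound on $\cos\delta$ then give
$$
\|\lambda\|^2/S\le2\,\|\V{L}X\|^2/S\le CJ\,.
$$
By \eqref{eqX},
$$
\partial_\theta I=\frac{2\cos\vt}S\,I+\frac2S\,(X,\ee^{-\vt n}\lambda)
+2(X,n\xi+F)\ge\frac{\min\cos\vt}S\,I-CJ\,.
$$
Integrating this and using \eqref{trace} we obtain
$\int S^{-1}I\,d\theta\le C\int J\,d\theta$. By \eqref{eqX} once more,
\begin{equation}\label{grad}
\iint w\rho^{1/2}\Big(S\|\xi\|^2+S\|\nabla_\theta X\|^2
+\frac{\|\V{L}X\|^2+I}S\Big)\le C\,\cR\,.
\end{equation}
Now let $f:=\chi S^{1/2}|\Psi|=\chi\,(r\rho)^{-1/2}|X|$. The diamagnetic
inequality reads
$$
\rho^2\,\big|\nabla|X|\big|^2\le|\xi|^2+|\nabla_\theta X|^2
+|\V{L}X|^2/S^2.
$$
Hence the integral on the right side of \eqref{Sobolev} is bounded by a
constant times the sum of $\iint\rho^2I$ and the left side of
\eqref{grad}. This proves \eqref{err3}.
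\end{proof}

\appendix

\section{A Lieb-Thirring estimate for the operators $h_t$}

\noindent
Let $L^{\mathrm{cl}}_{\sigma,d}:=(4\pi)^{-d/2}\,\Gamma(\sigma+1)/
\Gamma(\sigma+1+d/2)$. For potentials $V$ on $\RR$ with values in the
self-adjoint operators on a separable Hilbert space, it is known that
$$
\Tr\Big(-\frac{d^2}{dx^2}+V\Big)_-^\sigma\le
R_\sigma\,L^{\mathrm{cl}}_{\sigma,1}\int_\RR\Tr V(x)_-^{\sigma+1/2}\,dx\,,
$$
with $R_{1/2}=2$ \cite{HLW}, $R_1=1.456$ \cite[Section~5]{FHJN}, and
$R_\sigma=1$, for $\sigma\ge3/2$ \cite{LW}. Following \cite{LW}, we
apply these bounds successively in $x_1$, $x_2$, and $x_3$, each time
removing the corresponding component of $\V{A}$ by a gauge
transformation. For a bounded, compactly supported, hermitian matrix
potential $V$ on $\RR^3$, this gives
\begin{equation}\label{LT}
\begin{split}
\Tr(\pA^2+V)_-&\le\frac{1.456}{15\pi^2}\int\Tr_{\CC^4}V_-^{5/2},\\
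\Tr(\pA^2+V)_-^{1/2}&\le\frac{1.456}{16\pi}\int\Tr_{\CC^4}V_-^2\,.
\end{split}
\end{equation}
By the variational principle the same bounds hold for Dirichlet
realizations on bounded open sets.

In the next proof the Pauli operator is split in the manner of
\cite{LLS}. The step \eqref{Rot} is a special case of Rotfel'd's
inequality.

\begin{lemma}\label{le-LT}
Let $\Omega\subset\RR^3$ be bounded and open, let $Q$ be measurable with
$0\le Q(\V{x},t)\le4/t^2$, and let $h_t$ be the Dirichlet realization of
$\pA^2+\vSigma\cdot\V{B}-Q(\cdot,t)$ in $L^2(\Omega,\CC^4)$. Then
$$
\frac12\int_0^\infty\Tr(h_t)_-\,dt\le
\frac{0.2373}{\pi^2}\int Q^{5/2}\,d^3\V{x}\,dt
+2.63\int_\Omega|\V{B}|^2.
$$
\end{lemma}

\begin{proof}
All operators are taken with Dirichlet conditions on $\Omega$. We set
$$
h_t':=\tfrac78\pA^2-Q(\cdot,t)\,,\qquad
Y:=\big(\tfrac18\pA^2+\vSigma\cdot\V{B}\big)_-\,,\qquad a:=4/t^2.
$$
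Then $h_t\ge h_t'-Y$. Moreover, $h_t\ge-a$, because
$\pA^2+\vSigma\cdot\V{B}=(\valpha\cdot\pA)^2\ge0$. Let $p$ be the number
of eigenvalues of $Y$ above $a$ and let $Y_a:=Y\,1_{[0,a]}(Y)$. By the
min-max principle the $(l+p)$-th eigenvalue of $h_t$ is not less than
the $l$-th eigenvalue of $h_t'-Y_a$. The first $p$ eigenvalues of $h_t$
are not less than $-a$. Thus,
\begin{equation}\label{Rot}
\Tr(h_t)_-\le p\,a+\Tr(h_t')_-+\Tr Y_a
=\Tr(h_t')_-+\Tr\min\{Y,4/t^2\}\,.
\end{equation}
For $y\ge0$, we have $\int_0^\infty\min\{y,4/t^2\}\,dt=4\sqrt y$. Since
$\Tr_{\CC^4}(\vSigma\cdot\V{B})_-^2=2|\V{B}|^2$, the bounds \eqref{LT}
yield
\begin{align*}
\tfrac12\Tr(h_t')_-&\le2\,\Big(\frac87\Big)^{3/2}\frac{1.456}{15\pi^2}
\int Q^{5/2}\,d^3\V{x}\le\frac{0.2373}{\pi^2}\int Q^{5/2}\,d^3\V{x}\,,\\
2\Tr Y^{1/2}&\le4\cdot8^{3/2}\,\frac{1.456}{16\pi}\int_\Omega|\V{B}|^2
\le2.63\int_\Omega|\V{B}|^2.
\end{align*}
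The assertion follows by integrating \eqref{Rot} with respect to $t$.
\end{proof}

\end{document}
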